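# A short proof of entropic propagation of chaos for the viscous vortex model on the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Wang proved that $N$ viscous point vortices in $\mathbb R^2$ approximate the Navier–Stokes vorticity with error $O(1/N)$ in normalized relative entropy. We give a short proof of their theorem. It uses one elementary maximum principle and Hoeffding's lemma. It needs no Li–Yau or Harnack inequality, no Gaussian upper or lower bound, and no large deviation theorem. It gives polynomial growth in time and also covers initial data with polynomial tails.

## 1. Introduction

Fix $\sigma,T>0$. Let $K(x)=x^\perp/(2\pi|x|^2)$ be the Biot–Savart kernel, with $K(0)=0$. The joint law $F_t$ of $N$ viscous vortices $X=(x_1,\dots,x_N)\in\mathbb R^{2N}$ solves
$$
\partial_tF+\operatorname{div}(bF)=\sigma\Delta F,\qquad b_i(X)=\frac1N\sum_{j\ne i}K(x_i-x_j). \tag{1}
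$$
As in [5, 13], an *entropy solution* is a family of probability densities that solves (1) in distributions, with datum $F_0$, and satisfies
$$
\int F_t\log F_t+\sigma\int_0^t\!\!\int\frac{|\nabla F|^2}{F}\le\int F_0\log F_0\qquad\text{for a.e. }t\in[0,T]. \tag{2}
$$
We take the version of $F$ that is weakly continuous in time. No mass is lost at infinity, since $b(X)\cdot X=0$.

The limit equation is
$$
\partial_t\rho+u\cdot\nabla\rho=\sigma\Delta\rho,\qquad u=K*\rho. \tag{3}
$$
Throughout, $F$ is an entropy solution of (1), and $\rho\in L^\infty(0,T;L^1\cap L^\infty(\mathbb R^2))$ is a family of probability densities solving (3) with datum $\rho_0$. We write $H(F|Q)=\int\log\frac{dF}{dQ}\,dF$ and
$$
H(t)=H(F_t\,|\,\rho_t^{\otimes N}),\qquad H_N(t)=H(t)/N.
$$

**Theorem A** (Feng–Wang [5, Theorem 1.1]). *Suppose that $\rho_0\in W^{2,\infty}(\mathbb R^2)$ satisfies*
$$
|\nabla\log\rho_0|^2\le C_1(1+|x|^2),\quad |\nabla^2\log\rho_0|\le C_2(1+|x|^2),\quad \rho_0\le C_3e^{-|x|^2/C_3}.
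$$
*Then $H_N(t)\le Me^{Mt^2}\big(H_N(0)+1/N\big)$ on $[0,T]$, where $M$ depends only on $\sigma$, $C_1,C_2,C_3$ and $\|\rho_0\|_{W^{2,\infty}}$.*

### Previous work

Fournier, Hauray and Mischler [7] proved propagation of chaos on the plane without a rate. Jabin and Wang [13] obtained the rate $1/N$ on the torus, using a large deviation theorem that they proved combinatorially.

The proof of Theorem A in [5] combines that theorem with:

- a Li–Yau estimate and a Harnack inequality, which give a Gaussian lower bound for $\rho$;
- the pointwise Gaussian upper bound of Carlen and Loss [2];
- four applications of Grigor'yan's maximum principle, which bound $\nabla\log\rho$ and $\nabla^2\log\rho$.

Feng and Wang [6] later improved the time factor to $M(1+t)^M$ and allowed general circulations. That proof still uses Gaussian bounds, Grigor'yan's principle and the large deviation estimates of [13]. Huang's recent analysis of vortex blobs [12] likewise goes through Gaussian bounds and [13].

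Rosenzweig and Serfaty [17] gave a simpler argument in self-similar variables, conditional on $\nabla^2\log\rho$ being bounded. Monmarché, Ren and Wang [15] proved such bounds, and uniform-in-time chaos, for the confined model. This route does not cover Theorem A: the admissible datum $\rho_0\propto\exp(-|x|^2+\sin|x|^2)$ has unbounded logarithmic Hessian.

The large deviation theorem also has other proofs. Lim, Lu and Nolen [14] gave a martingale proof for bounded kernels, but the kernel needed here is unbounded. A generating-function proof by Guo, Liang and Wang is reported in [3]. Related estimates follow from the general theory of $U$-statistics; see [4].

### What is new

We prove the following stronger statement.

**Theorem 1.** *Suppose that $0<\rho_0\in W^{2,\infty}(\mathbb R^2)$ and, for some constant $\Lambda$,*
$$
\rho_0\le\Lambda,\qquad \int|x|^2\rho_0\le\Lambda,\qquad |\nabla\log\rho_0|^2+|\nabla^2\log\rho_0|\le\Lambda\,(1+|\log\rho_0|). \tag{4}
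$$
*Then there is $M=M(\sigma,\Lambda)$ such that, for all $N$ and all $t\in[0,T]$,*
$$
H(t)+1\le(1+t)^M\,\big(H(0)+1\big).
$$

*Theorem 1 implies Theorem A.* The Gaussian bound on $\rho_0$ controls its supremum and its second moment. It also gives $|x|^2\le C_3(|\log C_3|+|\log\rho_0|)$. Hence (4) holds with $\Lambda=\Lambda(C_1,C_2,C_3)$. Now divide by $N$ and use $(1+t)^M\le e^Me^{Mt^2}$. ∎

Condition (4) also allows $\rho_0\propto(1+|x|^2)^{-\gamma}$ with $\gamma>2$, which [5, 6] exclude. We do not treat the general circulations of [6].

The main contribution is the proof, which makes three simplifications.

1. **We measure growth by $\log(1/\rho)$ instead of $|x|^2$.** Exponential integrability of this weight under $\rho$ is just Hölder's inequality. The two weights never have to be compared, so the Li–Yau estimate, the Harnack inequality and both Gaussian bounds drop out.
2. **One auxiliary function bounds the gradient and the Hessian together, for all times** (Proposition 4). We only examine it at a point where its maximum is attained.
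3. **A direct entropy estimate replaces the large deviation theorem** (Lemma 2). Its proof takes a few lines and uses no moment expansion or decoupling.

The relative entropy framework and the symmetrization in Section 4 are those of [13, 5]. Proposition 4 is an estimate of the type found for the heat equation by Hamilton [9] and Han–Zhang [10], and brought to this problem in [5]. We prove it by Bernstein's method. The martingale structure used in Lemma 2 was exploited in [14].

**Notation.** The letter $C$ denotes constants depending only on $\sigma$ and $\Lambda$. Tensors carry the Euclidean norm. We put $\tau=1+t$ and $P_t=e^{\sigma t\Delta}$.

## 2. Quadratic statistics are controlled by entropy

We use the entropy inequality
$$
\int f\,dF\le H(F|Q)+\log\int e^f\,dQ, \tag{5}
$$
valid for probability measures $F,Q$ whenever $f\ge0$ or $f\in L^1(F)$.

We also use Hoeffding's lemma [11]. If $\sqrt N\,Y$ is a sum of at most $N$ independent centered variables with values in $[-1,1]$, then $\mathbb Ee^{sY}\le e^{s^2/2}$ for all real $s$. Taking $s=G/\sqrt2$, with $G$ an independent standard Gaussian, gives
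$$
\mathbb Ee^{Y^2/4}=\mathbb Ee^{GY/\sqrt2}\le\mathbb Ee^{G^2/4}=\sqrt2. \tag{6}
$$

**Lemma 2.** *Let $\mu$ be a probability measure, and let $w>0$ satisfy $\int w^2e^w\,d\mu<\infty$. Suppose that, for all $x,y$,*
$$
|\phi(x,y)|\le w(x),\qquad \int\phi(x,\cdot)\,d\mu=\int\phi(\cdot,y)\,d\mu=0.
$$
*Then every probability measure $F$ with $h=H(F|\mu^{\otimes N})<\infty$ satisfies*
$$
\int\frac1N\sum_{j<i}\phi(x_i,x_j)\,dF\le h+2(h+1)\int w^2e^w\,d\mu.
$$

*Proof.* Put
$$
g_i(z)=\frac1N\sum_{j=1}^{i-1}\phi(z,x_j),\qquad L_i=\log\int e^{g_i(z)}\,\mu(dz).
$$
Both depend on $X$ only through $x_1,\dots,x_{i-1}$. We have $|g_i|\le w$ and $\int g_i\,d\mu=0$. Jensen's inequality and $e^s\le1+s+\frac12s^2e^{|s|}$ therefore give
$$
0\le L_i\le\frac12\int g_i(z)^2e^{w(z)}\,\mu(dz).
$$

Integrating successively in $x_N,\dots,x_1$ shows that $\exp\sum_i\big(g_i(x_i)-L_i\big)$ has $\mu^{\otimes N}$-integral $1$. The exponent is in $L^1(F)$, because $w(x_i)\in L^1(F)$ by (5). So (5) yields
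$$
\int\sum_ig_i(x_i)\,dF\le h+\frac12\sum_i\int\Big(\int g_i(z)^2\,dF\Big)e^{w(z)}\,\mu(dz).
$$

For fixed $z$, estimate (6) applies under $\mu^{\otimes N}$ to $Y=\sqrt N\,g_i(z)/w(z)$. Using (5) with $f=Y^2/4$, we get
$$
\int g_i(z)^2\,dF\le\frac{4w(z)^2}{N}(h+1).
$$
Substituting this into the previous display proves the lemma. ∎

## 3. The limit equation

### 3.1. Standard facts

We take three classical facts about (3) as known; see [1, 8].

**(S1) Qualitative regularity.** The solution satisfies Duhamel's formula and is smooth and positive for $t>0$. Each spatial derivative is bounded on $[s,T]\times\mathbb R^2$ for every $s>0$. Also $\sup_{t\le T}\|\rho_t\|_{W^{2,\infty}}<\infty$; near $t=0$ this is the usual contraction argument in $L^1\cap W^{2,\infty}$. We use only the finiteness of these bounds.

**(S2) Nash's bound** [16]. We have $\|\rho_t\|_\infty\le C_0/\tau$ with $C_0=C_0(\sigma,\Lambda)$. The divergence-free drift drops out of the $L^2$ energy identity, so Nash's argument gives $\|\rho_t\|_\infty\le C/t$ exactly as for the heat equation. For small times, use $\|\rho_t\|_\infty\le\|\rho_0\|_\infty$.

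**(S3) Second moment.** We have $\int|x|^2\rho_t=\int|x|^2\rho_0+4\sigma t$, because $K$ is odd and $z\cdot K(z)=0$.

By (S3) and the Lipschitz bound in (S1), $\rho\to0$ as $|x|\to\infty$, uniformly on $[0,T]$. By interpolation, $\nabla\rho$ and $\nabla^2\rho$ do the same, uniformly on $[s,T]$ for each $s>0$.

The next bounds are also classical. We include the proof to show that the constants depend only on $\sigma$ and $\Lambda$.

**Lemma 3.** *For $k=1,2$ we have $\|\nabla^ku_t\|_\infty\le C\tau^{-(1+k)/2}$. For $t\le1$ we have $\|\rho_t-P_t\rho_0\|_{W^{2,\infty}}\le C\sqrt t$.*

*Proof.* For $k=0,1,2$ let $m_k=\sup_{t\le T}\tau^{1+k/2}\|\nabla^k\rho_t\|_\infty<\infty$. Then $m_0\le C$, and (4) gives $\|\rho_0\|_{W^{2,\infty}}\le C$.

Split $K$ by a smooth cutoff at radius $\sqrt\tau$. Put the derivatives on $\rho$ in the inner part and on the kernel in the outer part. This gives
$$
\|\nabla^ku_t\|_\infty\le C(1+m_k)\,\tau^{-(1+k)/2}.
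$$

Let $0<\delta\le\frac12$ and $s=\max(0,t-\delta\tau)$, so that $1+s\ge\tau/2$. For $k=1,2$, Duhamel's formula on $[s,t]$ gives
$$
\|\nabla^k\rho_t\|_\infty\le\|\nabla^kP_{t-s}\rho_s\|_\infty+C\sqrt{\delta\tau}\,\sup_{[s,t]}\|\nabla^{k-1}(u\cdot\nabla\rho)\|_\infty.
$$
If $s>0$, the first term on the right is at most $C(\delta\tau)^{-k/2}\tau^{-1}$. If $s=0$, it is at most $C$, and $\tau\le2$. Hence
$$
m_1\le C/\delta+C\sqrt\delta\,m_1,\qquad m_2\le C/\delta+C\sqrt\delta\,\big(m_2+m_1(1+m_1)\big).
$$
Choosing $\delta$ small gives $m_1,m_2\le C$. In particular $\|u\cdot\nabla\rho\|_{W^{1,\infty}}\le C$, so Duhamel's formula on $[0,t]$ gives the last claim. ∎

### 3.2. The weight

Let $A=e(C_0+1)$ and define
$$
\ell=\log\frac{A}{\tau\rho}\ \ge1.
$$
By Hölder's inequality and (S3),
$$
\int e^{\ell/3}\rho=\Big(\frac A\tau\Big)^{1/3}\!\int\rho^{2/3}\le\Big(\frac A\tau\Big)^{1/3}\Big(\int(\tau+|x|^2)\rho\Big)^{2/3}\Big(\int\frac{dx}{(\tau+|x|^2)^2}\Big)^{1/3}\le C. \tag{7}
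$$
Equation (3) becomes
$$
\partial_t\ell+u\cdot\nabla\ell+\sigma|\nabla\ell|^2-\sigma\Delta\ell=-1/\tau. \tag{8}
$$

**Proposition 4.** *On $(0,T]\times\mathbb R^2$ we have $\ |\nabla\ell|^2+|\nabla^2\ell|\le C\ell/\tau$.*

*Proof.* Fix $0<\varepsilon\le1/(1+T)$ and let $r=\rho+\varepsilon$. In this proof only, $\ell$ stands for $\log(A/(\tau r))$. This function is still at least $1$ and still satisfies (8). Put
$$
p=\nabla\ell,\qquad S=\nabla^2\ell,\qquad Z=\tau\big(|S|+2|p|^2\big)-\lambda\ell.
$$
We show that $Z\le0$ for a large $\lambda=\lambda(\sigma,\Lambda)$. Letting $\varepsilon\to0$ then proves the proposition.

*Small times.* The function $\Phi(s)=s\log(A/s)$ increases on $[0,A/e]$. By (4),
$$
|\nabla^2\rho_0|+|\nabla\rho_0|^2/\rho_0\le C\Phi(\rho_0)\le C\Phi(r_0).
$$
As $t\to0$, Lemma 3 gives $\rho_t\to\rho_0$ in $W^{1,\infty}$ and $|\nabla^2\rho_t|\le CP_t[\Phi(r_0)]+C\sqrt t$. Also $P_t[\Phi(r_0)]\to\Phi(r_0)$ uniformly, since $\Phi(r_0)$ is bounded and Lipschitz. As $r\ge\varepsilon$, we obtain
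$$
|S|+2|p|^2\le\frac{|\nabla^2\rho|}{r}+3\frac{|\nabla\rho|^2}{r^2}\le C\ell+o(1),
$$
uniformly in $x$, with $C$ independent of $\varepsilon$. So if $\lambda>C$, then $Z\le0$ for all sufficiently small $t>0$.

Suppose now that $\sup Z>0$. At spatial infinity $p$ and $S$ tend to $0$, uniformly on each interval $[s,T]$ with $s>0$. Hence the supremum is attained at a point $(t_*,x_*)$ with $t_*>0$.

*The maximum point.* Let $\mathcal L=\partial_t+(u+2\sigma p)\cdot\nabla-\sigma\Delta$. Equation (8) and its first two derivatives read, with summation over $k$,
$$
\begin{aligned}
\mathcal L\ell&=\sigma|p|^2-1/\tau,\\
\mathcal Lp_i&=-(\partial_iu_k)p_k,\\
\mathcal LS_{ij}&=-2\sigma S_{ik}S_{kj}-(\partial_iu_k)S_{kj}-(\partial_ju_k)S_{ki}-(\partial_{ij}u_k)p_k.
\end{aligned}
$$
In particular $\mathcal L|p|^2\le-2\sigma|S|^2+2|\nabla u||p|^2$.

Choose a constant matrix $E$ with $|E|\le1$ and $E:S=|S|$ at $(t_*,x_*)$. Then $W=E:S+2|p|^2$ satisfies
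$$
\mathcal LW\le-2\sigma|S|^2+2|\nabla u||S|+|\nabla^2u||p|+4|\nabla u||p|^2.
$$
The smooth function $\tau W-\lambda\ell$ lies below $Z$ and equals $Z$ at $(t_*,x_*)$. It therefore has a maximum there too.

Write $\xi=\tau|S|$ and $\eta=\tau|p|^2$ at that point. By Lemma 3,
$$
\begin{aligned}
0\le\tau\,\mathcal L(\tau W-\lambda\ell)&\le-2\sigma\xi^2+C(\xi+\sqrt\eta+\eta)-\lambda\sigma\eta+\lambda\\
&\le-\sigma\xi^2-\tfrac12\lambda\sigma\eta+2\lambda,
\end{aligned}
$$
where the last step holds for large $\lambda$ by Young's inequality. Thus $\xi\le\sqrt{2\lambda/\sigma}$ and $\eta\le4/\sigma$. Since $\ell\ge1$,
$$
Z(t_*,x_*)\le\sqrt{2\lambda/\sigma}+8/\sigma-\lambda.
$$
This is negative for large $\lambda$, a contradiction. ∎

## 4. Proof of Theorem 1

We may assume $H(0)<\infty$. From now on $\ell=\log(A/(\tau\rho))$ and $p=\nabla\ell=-\nabla\rho/\rho$. The entropy production will be bounded by $\int F_tD_t$, where
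$$
D(X)=\sum_i\big(b_i(X)-u(x_i)\big)\cdot p(x_i).
$$
Steps 1 and 2 estimate this term at a fixed time $t>0$. Step 3 justifies the entropy balance.

### Step 1. A two-point bound

We claim that, for all $x,y$,
$$
|p(x)-p(y)|\le\frac C\tau\,\ell(x)\,|x-y|. \tag{9}
$$
Let $d=|x-y|/\sqrt\tau$. Proposition 4 gives $|\nabla\sqrt\ell|\le C/\sqrt\tau$. Hence $\ell\le C(1+d)^2\ell(x)$ on the segment $[x,y]$.

If $d\le1$, the Hessian bound on this segment gives (9). If $d\ge1$, the gradient bound gives $|p(x)|+|p(y)|\le Cd\sqrt{\ell(x)/\tau}$, which implies (9) because $\ell\ge1$.

### Step 2. The error term

Define
$$
k(x,y)=K(x-y)\cdot\big(p(x)-p(y)\big),\qquad q=u\cdot p.
$$
The kernel $k$ is symmetric, and $|k(x,y)|\le C\ell(x)/\tau$ by (9). We have $\nabla\rho\in L^1\cap L^\infty$ by (S1), Proposition 4 and (7). Therefore
$$
\int k(x,y)\rho(y)\,dy=q(x)+\operatorname{div}u(x)=q(x),\qquad \int q\rho=-\int\operatorname{div}(u\rho)=0.
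$$
By the symmetry of $k$ and (7), $|q|\le\frac C\tau\int\ell\rho\le C/\tau$.

It follows that $\phi(x,y)=k(x,y)-q(x)-q(y)$ has zero $\rho$-mean in each variable, and $|\phi(x,y)|\le C\ell(x)/\tau$. Since $K$ is odd,
$$
D=\frac1N\sum_{j<i}k(x_i,x_j)-\sum_iq(x_i)=\frac1N\sum_{j<i}\phi(x_i,x_j)-\frac1N\sum_iq(x_i). \tag{10}
$$

Apply Lemma 2 to $c\tau\phi$, with $\mu=\rho_t$, $w=\ell/6$ and a small $c=c(\sigma,\Lambda)>0$. Since $w^2e^w\le e^{2w}=e^{\ell/3}$, estimate (7) gives
$$
\int F_tD_t\le\frac{C}{1+t}\,\big(H(t)+1\big). \tag{11}
$$

### Step 3. The entropy balance

This is the usual computation [13]. We include the truncation needed for entropy solutions on the whole space.

Let $\Psi_t(X)=\sum_i\ell_t(x_i)$ and $\mathcal G=\partial_t+b\cdot\nabla+\sigma\Delta$. By (8),
$$
\mathcal G\Psi=D+\sigma\big(2\Delta\Psi-|\nabla\Psi|^2\big)-N/\tau. \tag{12}
$$
By Proposition 4 and (10), each term on the right is at most $C\Psi$ in absolute value. By (5) and (7), $\int F_0\Psi_0<\infty$.

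Choose a smooth, concave, nondecreasing function $\beta$ on $[0,\infty)$ that equals $s$ for $s\le1$ and is constant for $s\ge2$. Put $\beta_R(s)=R\beta(s/R)$. The function $\beta_R(\Psi)$ is smooth for $t>0$, continuous up to $t=0$, and constant outside a fixed compact set in $X$. It is therefore an admissible test function in (1). By concavity,
$$
\mathcal G[\beta_R(\Psi)]\le\beta_R'(\Psi)\,\mathcal G\Psi\le C\beta_R(\Psi).
$$
Grönwall's lemma and monotone convergence as $R\to\infty$ give $\sup_{t\le T}\int F_t\Psi_t<\infty$. The first inequality above and dominated convergence then give
$$
\int F_t\Psi_t\le\int F_0\Psi_0+\int_0^t\!\!\int F\,\mathcal G\Psi. \tag{13}
$$

By the definition of $\ell$,
$$
H(t)=\int F_t\log F_t+\int F_t\Psi_t+N\log(\tau/A).
$$
Hence $\int F_0\log F_0$ is finite. Since $H\ge0$, the entropy $\int F_t\log F_t$ is also bounded below on $[0,T]$. By (2), $H$ is then essentially bounded and $\int_0^T\!\int|\nabla F|^2/F<\infty$.

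Consequently, for a.e. $t$, both $F\nabla\Psi$ and its divergence are integrable, so
$$
\int F\Delta\Psi=-\int\nabla F\cdot\nabla\Psi.
$$
Add (2) and (13), and insert (12). The time integral of $-N/\tau$ cancels $N\log\tau$. For a.e. $t$ we obtain
$$
H(t)\le H(0)+\int_0^t\!\!\int FD-\sigma\int_0^t\!\!\int\frac{|\nabla F+F\nabla\Psi|^2}{F}.
$$

Drop the last term and use (11):
$$
H(t)+1\le H(0)+1+C\int_0^t\frac{H(s)+1}{1+s}\,ds.
$$
Grönwall's lemma gives $H(t)+1\le(1+t)^C(H(0)+1)$ for a.e. $t$. Relative entropy is jointly lower semicontinuous under weak convergence, so the bound holds for every $t\in[0,T]$. This proves Theorem 1, and hence Theorem A. ∎
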